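\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\c}{{\mathbb C}}
\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Projective models of Moishezon families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a flat Moishezon family over a disc with reduced central fiber is always fiberwise bimeromorphic to a projective family, near that fiber. The fibers of the new family have smooth normalizations. For fibers that are not uniruled, we extend Koll\'ar's theorem on mildly singular projective models to semi-log-canonical singularities, and to bases of any dimension.
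\end{abstract}

\maketitle

\tableofcontents

A proper morphism of analytic spaces $g:X\to S$ is {\it Moishezon} if it is bimeromorphic over $S$ to a projective morphism. Chow's lemma gives many such projective models, but their special fibers usually have extra irreducible components. This note is about removing them.

Koll\'ar \cite[Thm.28]{Kol22} did this for flat families over the disc $\dd$ whose central fiber is log terminal and not uniruled. His model has log terminal central fiber, terminal general fibers and $\q$-Cartier canonical class. We show that neither hypothesis is needed for the existence of a model, and we control its singularities in two new cases.

The results are stated in Section~\ref{sec.1}. Sections~\ref{sec.2}--\ref{sec.3} use only projective geometry, Sections~\ref{sec.4}--\ref{sec.5} use the minimal model program (MMP), and Section~\ref{sec.6} contains two counterexamples.

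\section{Statements}\label{sec.1}

The total spaces and bases of our families are reduced, and flat families have fibers of pure dimension $n\geq 1$. All statements are local around a point $0\in S$, and we shrink $S$ whenever needed.

\begin{defn}\label{fw.defn}
A bimeromorphic map between flat, proper families over $S$ is {\it fiberwise bimeromorphic} if it restricts to an isomorphism between Zariski open subsets that are dense in every fiber. By semicontinuity of the fiber dimension, it is enough to check density in the central fibers.

Such a map is also fiberwise bimeromorphic in the sense of \cite[Def.26]{Kol22}. Our counterexamples work for either definition.
\end{defn}

\begin{thm}\label{main.thm}
Let $g:X\to \dd$ be a flat, proper, Moishezon morphism. Assume that $X_0$ is reduced or, more generally, that $X$ is normal at the general points of $X_0$. Then $g$ is fiberwise bimeromorphic to a flat, projective morphism $g^{\rm p}:X^{\rm p}\to\dd$ such that
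\begin{enumerate}
\item $X^{\rm p}$ is normal, and $X^{\rm p}_0$ is reduced if $X_0$ is,
\item $X^{\rm p}_s$ is smooth for $s\neq 0$, and
\item the normalization of $\red X^{\rm p}_0$ is smooth.
\end{enumerate}
\end{thm}

{\it Comments \ref{main.thm}.4.} In \cite[Exmp.27]{Kol22} one blows up an ample divisor in the central fiber of a smooth family, and then contracts the old fiber. Conjecture 27.1 there predicts that the result usually has no fiberwise bimeromorphic, flat, projective model. By (\ref{main.thm}) it always has one near $0$.

One cannot omit the normalization from (3), even if $X_0$ is normal.

\begin{thm}\label{nonnormal.thm}
For every $n\geq 2$ there is a flat, proper, Moishezon morphism $g:X\to\dd$ of relative dimension $n$ such that
\begin{enumerate}
\item $X_s$ is smooth and projective for $s\neq 0$,
\item $X_0$ is normal and not uniruled, and
\item if $X^{\rm p}\to\dd$ is flat, projective and fiberwise bimeromorphic to $g$, then $X^{\rm p}_0$ is singular in codimension $1$.
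\end{enumerate}
\end{thm}

The next two theorems keep the full form of the conclusion of \cite[Thm.28]{Kol22}. The first allows worse singularities and reducible fibers, the second a larger base.

\begin{thm}\label{slc.thm}
Let $g:X\to\dd$ be a flat, proper, Moishezon morphism. Assume that $X_0$ is semi-log-canonical and that none of its irreducible components is uniruled. Then $g$ is fiberwise bimeromorphic to a flat, projective morphism $g^{\rm p}:X^{\rm p}\to\dd$ such that
\begin{enumerate}
\item $X^{\rm p}_0$ is semi-log-canonical,
\item for $s\neq 0$, the components of $X^{\rm p}_s$ are terminal and not uniruled, and
\item $K_{X^{\rm p}}$ is $\q$-Cartier.
\end{enumerate}
\end{thm}

\begin{thm}\label{lt.thm}
Let $g:X\to S$ be a flat, proper, Moishezon morphism to a complex manifold of any dimension. Assume that $K_X$ is $\q$-Cartier and that $X_0$ is connected, log terminal and not uniruled. Then $g$ is fiberwise bimeromorphic to a flat, projective morphism $g^{\rm p}:X^{\rm p}\to S$ such that
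\begin{enumerate}
\item $X^{\rm p}_0$ is log terminal,
\item the general fiber of $g^{\rm p}$ is terminal and not uniruled, and
\item $K_{X^{\rm p}}$ is $\q$-Cartier.
\end{enumerate}
\end{thm}

{\it Comments \ref{lt.thm}.4.} If $\dim S=1$, then \cite[Cor.39]{Kol22} removes the assumption on $K_X$, and we get back Koll\'ar's theorem. The new difficulty for $\dim S\geq 2$ is that $X_0$ is not a divisor, so a projective resolution of $X$ may blow up all of it. This can be unavoidable, as the second part of the next result shows.

\begin{thm}\label{base.thm}
Let $g:X\to S$ be a flat, proper, Moishezon morphism with reduced fibers.
\begin{enumerate}
\item There is a projective, bimeromorphic morphism $S'\to S$ such that, near every point of $S'$, the family $X\times_SS'\to S'$ is fiberwise bimeromorphic to a flat family of hypersurfaces in $\p^{n+1}$.
\item There is an example with $S=\dd^2$, $n=2$ and $X$ smooth, where $g$ itself is not fiberwise bimeromorphic to any projective morphism near $0$.
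\end{enumerate}
\end{thm}

\begin{say}[Earlier work]
For relative curves over a Henselian discrete valuation ring, it is classical that any proper subset of the components of the closed fiber can be contracted \cite[Sec.6.7]{BLR90}. In higher relative dimension, compactifications without extra fiber components were constructed by Kai \cite[Thm.4.1]{Kai21}, building on \cite{Lev06}, and over more general bases in \cite{DHKY21}. These constructions pass to Nisnevich neighborhoods in the total space, so they do not give birational models. Schr\"oer \cite{Sch17} makes a subscheme of the closed fiber contractible by blowing up a center inside that fiber. For (\ref{main.thm}) we blow up a horizontal curve instead. Criteria for a given map to be fiberwise bimeromorphic are studied in \cite{CRT25}.

The proofs of (\ref{slc.thm}--\ref{lt.thm}) start from the plan of \cite[29]{Kol22}. We add to it the ACC for log canonical thresholds, and a rigidity argument for the higher dimensional base.
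\end{say}

\begin{say}[What is not proved]
Conjecture 5 of \cite{Kol22} asks for a model with log terminal (resp.\ canonical) central fiber and $\q$-Cartier canonical class whenever $X_0$ is log terminal (resp.\ canonical). We do not prove this. For uniruled $X_0$, Theorem~\ref{main.thm} controls only the normalization of $X^{\rm p}_0$, and says nothing about $K_{X^{\rm p}}$. We do not treat the canonical case. I do not know whether $X^{\rm p}_0$ can be chosen normal for every log terminal $X_0$.
\end{say}

\section{Contracting components of a fiber}\label{sec.2}

\begin{say}[Conventions]\label{conv.say}
The ring $R:=\o_{S,0}$ is Noetherian and Henselian. By relative GAGA, germs of closed analytic subspaces of $\p^N\times S$ along $\p^N\times\{0\}$ correspond to closed subschemes of $\p^N_R$. The correspondence respects flatness, normality and smoothness, and we use both languages.

If $X\to S$ is Moishezon, then there is a log resolution $\pi:Y\to X$ with $Y\to S$ projective. It is obtained by blowing up any projective model, using the Chow lemma of \cite{Hir75} and resolution of singularities. Suppose that the projective model is already isomorphic to $X$ near a point where $X$ and its boundary are simple normal crossing (snc). Then $\pi$ can be chosen to be an isomorphism over that point.
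\end{say}

The idea of the next construction is to cut $Y$ down to relative dimension $0$, and to blow up only the part of the intersection that specializes to the unwanted components.

\begin{prop}\label{contr.prop}
Let $Y\subset \p^N_R$ be a closed subscheme, and $U\subset Y$ an open subscheme such that $U_0$ is nonempty of pure dimension $n\geq 1$. Let $E\subset Y_0$ be the closure of $U_0$, with its reduced structure. Let $\sigma_1,\dots,\sigma_n$ be forms of degree $e\geq 1$ whose common zero scheme $\Gamma\subset Y$ meets $E$ in a finite subset of $U_0$.

Then $\Gamma=\Gamma'\sqcup\Gamma''$, where $\Gamma''$ is finite over $R$ and $\Gamma''_0=\Gamma\cap E$ as sets. Let $b:\tilde Y\to Y$ be the blow-up of $\Gamma'$, with exceptional Cartier divisor $F$, and set $M:=b^*\o_Y(e)(-F)$. Then the following hold.
\begin{enumerate}
\item $M$ is semiample. Let $\psi:\tilde Y\to Y^{\rm p}$ be the corresponding morphism to a projective $R$-scheme, with $\psi_*\o_{\tilde Y}=\o_{Y^{\rm p}}$.
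\item $b$ is an isomorphism near $E$, and $\psi$ is finite on $E$.
\item $\psi$ is an open embedding on a neighborhood $U'\subset U$ of $U_0$, and
$\dim (Y^{\rm p}_0\setminus U_0)\leq n-1$.
\end{enumerate}
\end{prop}

Note that general forms with complex coefficients satisfy the assumption, since $\dim(E\setminus U_0)<n$.

\medskip

Proof. The finite set $\Gamma\cap E=\Gamma\cap U_0$ is open and closed in $\Gamma_0$. Since $R$ is Henselian and $\Gamma$ is proper, this gives the decomposition of $\Gamma$. The part $\Gamma''$ is proper with finite closed fiber, hence finite. As $\Gamma'$ is disjoint from $E\cup\Gamma''$, the blow-up changes nothing near these two sets.

Let $J\subset\o_{\tilde Y}$ be the ideal sheaf of $\Gamma''$. The $\sigma_j$ define sections $\tau_j$ of $M$, and these generate the subsheaf $JM$. Thus $M$ is globally generated outside $\Gamma''$. Claim (1) is now a relative version of the Zariski--Fujita theorem \cite{Fuj83}; here is a proof.

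Let $P:=R[T_1,\dots,T_n]$, with $T_j$ acting as multiplication by $\tau_j$. The sheaf $\oplus_{m\geq 0}J^mM^m$ is a quotient of $\o_{\tilde Y}\otimes_RP$, so $\oplus_m H^1(\tilde Y,J^mM^m)$ is a finite $P$-module. For $m\geq 1$ the sheaf $J/J^m$ is supported on the affine scheme $\Gamma''$, so $H^1(\tilde Y,J^mM^m)\to H^1(\tilde Y,JM^m)$ is onto. Therefore the target of the $P$-linear connecting map
$$
\partial:\ \textstyle\bigoplus_{m\geq 1}H^0(\Gamma'',M^m|_{\Gamma''})\longrightarrow \bigoplus_{m\geq 1}H^1(\tilde Y,JM^m)
$$
is a finite $P$-module. Every $T_j$ kills the source. So the image of $\partial$ is finite over $R$, and it vanishes in large degrees. Thus, for $m\gg 0$, every section of $M^m|_{\Gamma''}$ lifts to $\tilde Y$. This proves (1).

Since $M|_E\cong\o_E(e)$ is ample, we get (2). As $U_0\subset E$ is open in $\tilde Y_0$, every point of $U_0$ is isolated in its $\psi$-fiber. By Zariski's main theorem, $\psi$ is an open embedding near $U_0$.

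Finally, the closed set $\tilde Y_0\setminus U_0$ is disjoint from $\Gamma''$. On it, $M$ is the pull-back of $\o(1)$ by the morphism $(\tau_1:\cdots:\tau_n)$ to $\p^{n-1}$. Hence its image under $\psi$ has dimension $\leq n-1$. \qed

\medskip

We also need to know that $\psi$ contracts nothing in the general fiber. For this we use the following strong Bertini theorem.

\begin{lem}\label{bertini.lem}
Let $V\subset\p^N$ be an irreducible variety of dimension $n\geq 1$ over an algebraically closed field. Let $\sigma_1,\dots,\sigma_n$ be general forms of degree $e\geq n+1$. Then, for {\em every} hyperplane $\Lambda$ in their span, the common zero set $C_\Lambda\subset V$ of the members of $\Lambda$ is an irreducible curve.
\end{lem}

Proof. Let $W\subset\p^N$ be irreducible of dimension $m\geq 2$. By \cite[Thm.1.4]{Ben11}, the forms $f$ of degree $e\geq 2$ for which $W\cap(f=0)$ is not irreducible of dimension $m-1$ have codimension at least $\binom{e+m-1}{e}-m\geq e-1$.

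Apply this $n-1$ times. We get that the $(n-1)$-tuples of forms that do not cut out an irreducible curve on $V$ form a constructible set of codimension $\geq e-1\geq n$. Thus each hyperplane in the space of coefficients $(\lambda_1,\dots,\lambda_n)$ of $\sum\lambda_j\sigma_j$ excludes a set of $n$-tuples of codimension $\geq n$. These hyperplanes form a $\p^{n-1}$, so a general $n$-tuple is not excluded. \qed

\section{Families with arbitrary singularities}\label{sec.3}

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
Take a resolution $\pi:Y\to X$ such that $Y\subset\p^N_R$ and $\red Y_0$ is snc. Let $U$ be the largest Zariski open subset of $X$ over which $\pi$ is an isomorphism; we view it also as a subset of $Y$. The normality assumption implies that $U_0$ is dense in $X_0$. So $E$, the closure of $U_0$ in $Y_0$, is a union of smooth components of $\red Y_0$.

We can treat the connected components of $Y$ separately, so assume that $Y$ is connected. Let $K$ be the fraction field of $R$, and $\bar K$ its algebraic closure.

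(\ref{main.pf}.1) Choose forms $\sigma_1,\dots,\sigma_n$ of degree $n+1$, with complex coefficients, such that
\begin{enumerate}
\item[(a)] their zero scheme $\Gamma$ meets $\red Y_0$ transversally in finitely many smooth points, and $\Gamma\cap E\subset U_0$,
\item[(b)] the conclusion of (\ref{bertini.lem}) holds on every connected component of $Y_{\bar K}$.
\end{enumerate}
Here (a) holds on a dense open subset of a complex affine space. Such a subset remains Zariski dense over $\bar K$, so we can also achieve (b).

Apply (\ref{contr.prop}) and set $X^{\rm p}:=Y^{\rm p}$. By (a), $\Gamma$ is a regular curve that is flat over $R$. Thus $\tilde Y$ is regular, so $X^{\rm p}$ is normal and flat over $R$.

(\ref{main.pf}.2) The fiber $X^{\rm p}_0$ has pure dimension $n$. By (\ref{contr.prop}.3), $U_0$ is dense in it. Hence $X\map X^{\rm p}$ is fiberwise bimeromorphic.

Since $X^{\rm p}$ is normal, $X^{\rm p}_0$ has no embedded points. So it is reduced if $X_0$ is. The map $E\to\red X^{\rm p}_0$ is finite and birational, so the normalization of $\red X^{\rm p}_0$ is the disjoint union of the irreducible components of $E$. This gives (1) and (3).

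(\ref{main.pf}.3) The variety $\tilde Y_{\bar K}$ is the blow-up of $Y_{\bar K}$ at finitely many distinct points, hence smooth. For (2) it is enough to show that $\psi$ contracts no curve in it.

The set $\Gamma''_{\bar K}$ is nonempty and Galois invariant, so it meets every connected component of $Y_{\bar K}$. Assume that $C\subset\tilde Y_{\bar K}$ is an irreducible curve with $M\cdot C=0$. It is not $b$-exceptional, since $M$ is $b$-ample. The $\tau_j$ have only finitely many common zeros, so one of them is nonzero on $C$. Having degree $0$, it vanishes nowhere on $C$. Thus
$$
C\cap\Gamma''_{\bar K}=\emptyset \quad\mbox{and}\quad M|_C\cong\o_C .
$$
So the linear combinations of the $\tau_j$ that vanish on $C$ form a hyperplane $\Lambda$. By (b), $b(C)$ is the whole curve $C_\Lambda$ in its connected component of $Y_{\bar K}$. But $C_\Lambda$ meets $\Gamma''_{\bar K}$, and $b$ is an isomorphism there. This is a contradiction. \qed
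\end{say}

Over a larger base, (\ref{contr.prop}) only gives an equidimensional family. We make it flat by a projection.

\begin{prop}\label{hyp.prop}
Let $S$ be normal, and $g:X\to S$ a flat, proper morphism with reduced fibers. The following are equivalent.
\begin{enumerate}
\item There is a bimeromorphic map over $S$ from $X$ to a projective $Y\to S$ that is an open embedding on a Zariski open $U\subset X$ with $U_0$ dense in $X_0$.
\item $g$ is fiberwise bimeromorphic to a flat family of hypersurfaces in $\p^{n+1}$.
\end{enumerate}
\end{prop}

Proof. Only (1) $\Rightarrow$ (2) needs proof. We may assume that $U\to S$ is smooth. Apply (\ref{contr.prop}) to get $U'\subset Y^{\rm p}$. Every irreducible component of $X$ meets $U_0$, so $U'$ is dense in $Y^{\rm p}$. Thus $Y^{\rm p}$ is reduced, and its irreducible components dominate $\spec R$ with $n$-dimensional generic fibers. Also, $Y^{\rm p}_0$ has pure dimension $n$ and is generically smooth.

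A general linear projection with complex coefficients gives a finite morphism $q:Y^{\rm p}\to\p^{n+1}_R$. On the central fiber it is a closed embedding over the generic points of $q(Y^{\rm p}_0)$. By Nakayama's lemma, $q$ itself is a closed embedding over a neighborhood of these points. So it remains to show that the reduced image $V:=q(Y^{\rm p})$ is a flat family of hypersurfaces.

Choose coordinates such that $(0:\cdots:0:1)\notin V_0$. Then some form $G_1\in R[x_0,\dots,x_{n+1}]$ that is monic in $x_{n+1}$ vanishes on $V$. The equation $G$ of the generic fiber of $V$ divides $G_1$, so we can take it to be monic too. Since $R[x_0,\dots,x_n]$ is normal, $G$ has coefficients in $R$. Now $(G=0)$ is flat over $R$ and has the same generic fiber as $V$, so it equals $V$. \qed

\begin{say}[Proof of (\ref{base.thm}.1)]
Choose a bimeromorphic morphism $Y\to X$ with $Y\subset\p^N\times S$. Let $S'$ be the normalization of the graph of the induced meromorphic map $S\map\operatorname{Hilb}(\p^N)$. We get a flat, projective family $Y'\to S'$, and a bimeromorphic morphism $Y'\to X':=X\times_SS'$.

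The fibers of $Y'\to S'$ have dimension $n$. Hence $Y'\to X'$ is finite over the general points of every fiber $X'_s$. At these points $X'$ is smooth over $S'$, so normal. Thus $Y'\to X'$ is an isomorphism over them, and (\ref{hyp.prop}) applies. \qed
\end{say}

\section{Minimal models}\label{sec.4}

In this section $S$ is a polydisc with coordinates $t_1,\dots,t_d$. On any normal space that dominates $S$, we write $T_j$ for the divisor of $t_j$, and $T:=\sum T_j$. The log discrepancy is denoted by $a_\ell$. For the negativity lemma and adjunction see \cite[3.39]{KM98} and \cite[Ch.4]{Kol13}.

\begin{say}[Results used]\label{used.say}
We need the analytic versions of four theorems.

(\ref{used.say}.1) {\it MMP.} Let $Y\to S$ be projective with $Y$ smooth. Let $(Y,\Delta)$ be klt, with $\Delta$ big and $K_Y+\Delta$ pseudo-effective over $S$. Then, over a neighborhood of $0$, the MMP with scaling ends with a minimal model that is $\q$-factorial over $0$. See \cite[Thm.1.7]{Fuj22a}, which extends \cite{BCHM10}; see also \cite{DHP24}.

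(\ref{used.say}.2) {\it Canonical modifications.} A normal analytic space $X$ has a unique projective, bimeromorphic $X^{\rm c}\to X$ such that $X^{\rm c}$ has canonical singularities and $K_{X^{\rm c}}$ is relatively ample \cite[Thm.1.16]{Fuj22a}.

(\ref{used.say}.3) {\it ACC.} In each dimension there is a rational $0<\delta_0<1$ with the following property. If $V$ is log terminal, $D$ is a Cartier divisor $\geq 0$ and $(V,(1-\delta_0)D)$ is lc, then $(V,D)$ is lc. This is a special case of \cite[Thm.1.6]{Fuj22b}, which extends \cite{HMX14}.

(\ref{used.say}.4) {\it Inversion of adjunction.} Let $D$ be a normal Cartier divisor on a normal space $V$, and $\Delta\geq 0$ with $K_V+\Delta$ $\q$-Cartier. If $(D,\Delta|_D)$ is klt, then $(V,D+\Delta)$ is plt near $D$ \cite[Prop.30]{Kol22}.
\end{say}

The following is well known in the algebraic setting.

\begin{lem}\label{adj.lem}
Let $V\to S$ be proper and surjective, where $V$ is irreducible, normal and Cohen--Macaulay, and $K_V$ is $\q$-Cartier.
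\begin{enumerate}
\item If $(V,T)$ is lc, then $V\to S$ is flat and $V_0$ is reduced.
\item Assume that $V\to S$ is flat and that $V_0$ is irreducible and reduced. Then $V_0$ is log terminal iff $(V,T)$ is lc and all its lc centers contain $V_0$.
\end{enumerate}
\end{lem}

Proof. First let $(V,T+\Delta)$ be any lc pair with $\Delta\geq 0$. We claim that every irreducible component $Z$ of $V_0$ has codimension $d$ and is not contained in $\supp\Delta$. This is clear for $d=1$. For $d>1$, let $\bar T_d$ be the normalization of the reduced divisor $T_d$. By adjunction,
$$
\bigl(\bar T_d,\ T_1+\cdots+T_{d-1}+\diff(\Delta)\bigr)
$$
is lc. The different contains the conductor, and the divisors that lie over $T_d\cap\supp\Delta$. So the claim follows by induction on $d$.

In (1), $V$ is Cohen--Macaulay, so the claim gives flatness. It also shows that the conductor of $T_d$ misses the general point of $Z$. Since $T_d$ is Cohen--Macaulay, it is normal there. Repeating this with $T_d$ in place of $V$, we see that $V_0$ is generically reduced, hence reduced.

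For (2), the condition on $(V,T)$ can be restated as follows.
\begin{enumerate}
\item[$(*)$] If the zero set of an ideal sheaf $\mathfrak a$ does not contain $V_0$, then $(V,T+\epsilon\mathfrak a)$ is lc near $V_0$ for $0<\epsilon\ll 1$.
\end{enumerate}
Set $V^j:=(t_{j+1}=\cdots=t_d=0)$. If $V_0=V^0$ is log terminal, then all the $V^j$ are normal. Choose $\epsilon$ such that $(V_0,\epsilon\mathfrak a)$ is klt. By (\ref{used.say}.4) and induction on $j$,
$$
\bigl(V^j,\ (1-\delta)(T_1+\cdots+T_j)+\epsilon\mathfrak a\bigr)
\quad\mbox{is klt near $V_0$ for } 0<\delta<1.
\eqno{(\ref{adj.lem}.3)}
$$
Letting $\delta\to 0$ gives $(*)$.

Conversely, assume that $V^j$ is normal and satisfies $(*)$. The non-normal locus of $V^{j-1}$ does not contain $V_0$. Taking $\mathfrak a$ to be its ideal, adjunction shows that $V^{j-1}$ has no conductor near $V_0$. Being Cohen--Macaulay, $V^{j-1}$ is normal, and it satisfies $(*)$ by adjunction. For $j=0$, condition $(*)$ says that $V_0$ is log terminal. \qed

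\begin{prop}\label{mmp.prop}
Let $X\to S$ be a proper, Moishezon morphism whose general fiber is irreducible and not uniruled. Assume that $X$ is normal, $K_X$ is $\q$-Cartier and $T$ is reduced on $X$. Let $\pi:Y\to X$ be a log resolution of $(X,T)$ with $Y\to S$ projective. Let $T^Y$ be the birational transform of $T$, and $E_i$ the $\pi$-exceptional divisors that do not dominate $S$. Fix a rational $0\leq\delta<1$ such that
$$
a_\ell\bigl(E_i,X,(1-\delta)T\bigr)>0\quad\mbox{for every } i.
$$
Then there is a nonzero ideal sheaf $\mathfrak b\subset\o_X$ such that, for every rational $0<\epsilon\ll 1$, there is a bimeromorphic contraction $\phi:Y\map Y^{\rm m}$ over $S$ with the following properties.
\begin{enumerate}
\item $Y^{\rm m}$ is log terminal and projective over $S$. Its general fiber is terminal.
\item $\phi$ contracts every $E_i$.
\item $(Y^{\rm m},(1-\delta)T)$ is lc. At the general point of each of its lc centers $\phi^{-1}$ is a local isomorphism, and it maps the center to an lc center of $(Y,(1-\delta)T^Y)$.
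\item $a_\ell(F,Y^{\rm m},T)\geq a_\ell(F,X,T)-\epsilon\ord_F\mathfrak b$ for every divisor $F$ over $X$.
\item If $d=1$, then every component of $Y_0$ contracted by $\phi$ is uniruled.
\end{enumerate}
\end{prop}

Proof. Choose a rational $0<\eta<1$ that is smaller than all the $a_\ell(E_i,X,(1-\delta)T)$, and set
$$
\Theta:=(1-\delta)T^Y+(1-\eta)\textstyle\sum E_i .
$$
Fix a hyperplane section $H_1$ of $Y$ and set $\mathfrak b:=\o_X(-\pi_*H_1)$.

By \cite{BDPP13}, $K_Y$ is pseudo-effective over $S$. Also, $\Theta+\epsilon H_1$ is $\q$-linearly equivalent to a big klt boundary. By (\ref{used.say}.1), the MMP for $K_Y+\Theta+\epsilon H_1$ gives a minimal model $\phi:Y\map Y^{\rm m}$. We mark push-forwards with a superscript ${\rm m}$.

Take a general $H\sim H_1$. It is not contracted by $\phi$, and $\Theta+H$ is snc. The map $\phi$ is also an MMP for the pair $(Y,\Theta+\epsilon H)$. So discrepancies do not decrease, and they strictly increase for divisors whose center lies in the locus where $\phi$ is not an isomorphism \cite[3.38]{KM98}. Over a dense open subset of $S$ we have $\Theta=0$, and $(Y,\epsilon H)$ is terminal. This gives (1). It also gives (3), once we know (2) and hence that $\Theta^{\rm m}=(1-\delta)T$.

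Let $p:W\to Y$ and $q:W\to Y^{\rm m}$ be a common resolution. The divisor
$$
P:=q^*(K_{Y^{\rm m}}+\Theta^{\rm m}+\epsilon H_1^{\rm m})
$$
is nef over $S$, and $P\leq p^*(K_Y+\Theta+\epsilon H_1)$. Let $f$ be a nonzero local section of $\mathfrak b$. Then the push-forward of $P$ to $X$ is at most $K_X+(1-\delta)T+\epsilon\operatorname{div}f$. By the negativity lemma, $P$ is at most the pull-back of this divisor. Taking $f$ general, we get
$$
a_\ell(F,Y^{\rm m},\Theta^{\rm m})\geq a_\ell\bigl(F,X,(1-\delta)T\bigr)-\epsilon\ord_F\mathfrak b .
\eqno{(\ref{mmp.prop}.6)}
$$
If $F=E_i$ is not contracted, then the left side is $\eta$. This is impossible for small $\epsilon$, proving (2). Subtracting $\delta\ord_FT$ from both sides gives (4).

For (5), consider the step of the MMP that contracts a component $V$ of the central fiber. Let $\bar V$ be the normalization of $V$. Let $C$ be a general complete intersection curve in a general fiber of the contraction on $\bar V$. Then $C$ lies in the smooth locus of $\bar V$, and both $K+\Theta+\epsilon H$ and $V$ are negative on it. The other components of the boundary are nonnegative on $C$. So $(K+V)\cdot C<0$, hence $K_{\bar V}\cdot C<0$ by adjunction. Thus $V$ is uniruled by \cite{MM86}. \qed

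\section{Families with mild singularities}\label{sec.5}

In (\ref{slc.thm}) the canonical class of $X$ need not be $\q$-Cartier. We deal with this first, adapting the arguments of \cite[Sec.3]{KSB88} and \cite[Cor.39]{Kol22}.

\begin{lem}\label{qgor.lem}
Let $g:X\to\dd$ be a flat, proper, Moishezon morphism with $X_0$ semi-log-canonical. Then there is a proper, fiberwise bimeromorphic morphism $X^*\to X$ such that $X^*$ is normal, $K_{X^*}$ is $\q$-Cartier and $(X^*,X^*_0)$ is lc.
\end{lem}

Proof. By semi-stable reduction there is a base change $t\mapsto t^r$ whose normalized total space $\tilde X$ has a resolution $Y$ with reduced, snc central fiber. Let $X^{\rm c}\to\tilde X$ be the canonical modification. By the negativity lemma, $a_\ell(F,X^{\rm c})\geq a_\ell(F,Y)$ for every $F$. Since $(Y,Y_0)$ is lc, so is $(X^{\rm c},X^{\rm c}_0)$.

There is a subset $B\subset X_0$ of codimension $\geq 2$ such that, near the points of $X_0\setminus B$, either $g$ is smooth, or $X$ has local equation $xy=0$ or $xy=t^k$. So $X^{\rm c}\to\tilde X$ is an isomorphism over $X_0\setminus B$.

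We claim that no component of $X^{\rm c}_0$ is exceptional. Otherwise, since $X^{\rm c}_0$ is Cohen--Macaulay, an exceptional component meets a non-exceptional one in codimension $1$. Let $V'$ be the normalization of the non-exceptional component, and $F\subset V'$ a divisor over the intersection. Let $V$ be the normalization of the corresponding component of $X_0$, with conductor $D$. We have a birational morphism $p:V'\to V$. The divisor $F$ maps into $B$, so it is $p$-exceptional. Write
$$
(K_{X^{\rm c}}+X^{\rm c}_0)|_{V'}=K_{V'}+D',\qquad N:=p^*(K_V+D)-(K_{V'}+D').
$$
Here $F$ has coefficient $1$ in the different $D'$. The local equations show that $p_*D'\leq D$, so $p_*N\geq 0$. Since $-N$ is $p$-ample, $N$ is effective, and its support contains the exceptional locus of $p$. Thus $F$ has coefficient $>1$ in $D'+N$. This is impossible since $(V,D)$ is lc.

Now set $X^*:=X^{\rm c}/\mu_r$. By the claim, $X^*\to X$ is fiberwise bimeromorphic, and $X^*_0$ is reduced. The quotient map is \'etale outside the central fiber, so $K_{X^{\rm c}}+X^{\rm c}_0$ is the pull-back of $K_{X^*}+X^*_0$. We conclude by \cite[5.20]{KM98}. \qed

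\begin{say}[Proof of (\ref{slc.thm})]
By (\ref{qgor.lem}) we may assume that $X$ is normal and connected, $K_X$ is $\q$-Cartier and $(X,X_0)$ is lc. Since $X_0$ is reduced, the general fiber is irreducible. It is not uniruled by Matsusaka's theorem \cite[IV.1.7]{Kol96}.

Let $\delta=\delta_0$ be as in (\ref{used.say}.3). Every exceptional divisor in the central fiber of a resolution has log discrepancy $\geq\delta$ with respect to $(X,(1-\delta)X_0)$. So (\ref{mmp.prop}) applies; set $X^{\rm p}:=Y^{\rm m}$.

By (\ref{mmp.prop}.2) and (\ref{mmp.prop}.5), the components of $Y_0$ that survive on $X^{\rm p}$ are exactly the birational transforms of the components of $X_0$. Thus $X\map X^{\rm p}$ is fiberwise bimeromorphic. The pair $(X^{\rm p},(1-\delta)X^{\rm p}_0)$ is lc, hence so is $(X^{\rm p},X^{\rm p}_0)$ by the choice of $\delta$. Since $X^{\rm p}$ is log terminal, $X^{\rm p}_0$ is Cohen--Macaulay. By adjunction it is semi-log-canonical. The other claims follow from (\ref{mmp.prop}.1). \qed
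\end{say}

\begin{say}[Proof of (\ref{lt.thm})]\label{lt.pf}
We may assume that $S$ is a polydisc of dimension $d$. We run the MMP twice. The first run produces a projective model that agrees with $X$ at the general point of $X_0$. The second one controls the singularities.

(\ref{lt.pf}.1) By flatness, $X$ is normal and Cohen--Macaulay. By (\ref{adj.lem}.2), $(X,T)$ is lc and all its lc centers contain $X_0$. By (\ref{adj.lem}.3), $(X,(1-\delta)T)$ is klt for $0<\delta<1$; in particular $X$ is log terminal. The general fiber is not uniruled, by Matsusaka's theorem applied over a general line through $0$.

Apply (\ref{mmp.prop}) to any projective log resolution, with $\delta=\delta_0$. By (\ref{used.say}.3), the resulting pair $(Y^{\rm m},T)$ is lc. So, by (\ref{adj.lem}.1), $Y^{\rm m}\to S$ is flat with reduced central fiber.

(\ref{lt.pf}.2) Let $Z$ be an irreducible component of $Y^{\rm m}_0$, and $F$ the divisor obtained by blowing up $Z$. Since $Y^{\rm m}\to S$ is smooth at the general point of $Z$, we have $a_\ell(F,Y^{\rm m},T)=0$ and $\ord_Ft_j=1$ for every $j$. We claim that, if $\epsilon$ is small enough, then $F$ is also obtained by blowing up $X_0\subset X$.

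Since $X$ is log terminal, there is a constant $c$ such that $\ord_G\mathfrak b\leq c\cdot a_\ell(G,X)$ for every divisor $G$ with center in $X_0$. Choose $r$ such that $rK_X$ is Cartier near $X_0$. Neither $c$ nor $r$ depends on $\epsilon$. Set $a:=a_\ell(F,X,T)$. Then (\ref{mmp.prop}.4) gives
$$
a\leq \epsilon c\cdot a_\ell(F,X)=\epsilon c\,(a+d),\qquad\mbox{where } a\in\tfrac1r\z_{\geq 0}.
$$
So $a=0$ as soon as $\epsilon c(1+rd)<1$. Thus the center of $F$ on $X$ is an lc center that is contained in $X_0$, hence equal to $X_0$. There $X$ is generically smooth, and $a_\ell(F,X)=d$ is the codimension of $X_0$. This proves the claim.

(\ref{lt.pf}.3) Next we show that $X\map Y^{\rm m}$ is a local isomorphism at the general point of $X_0$. The divisor $F$ is bimeromorphic both to $X_0\times\p^{d-1}$ and to $Z\times\p^{d-1}$. As $X_0$ is not uniruled, the projection $F\map X_0$ factors through a dominant map $Z\map X_0$. The dimensions agree, so $Z$ is not uniruled either.

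Let $G$ be the graph of $X\map Y^{\rm m}$. Let $(x,z)\in G$ be the image of a very general point of $F$. Since $X$ is smooth at $x$, the map is resolved near $x$ by smooth blow-ups. Hence the fiber of $G\to X$ over $x$ is rationally chain connected. It is a subset of $Y^{\rm m}_0$ that contains $z$, and no rational curve in $Y^{\rm m}_0$ passes through $z$. So this fiber is a single point, and $G\to X$ is an isomorphism over a neighborhood of $x$. The same argument applies to $G\to Y^{\rm m}$ over $z$.

(\ref{lt.pf}.4) By (\ref{lt.pf}.3) and (\ref{conv.say}), there is a new projective log resolution $\pi:Y\to X$ of $(X,T)$ that is an isomorphism over the general point of $X_0$. Let $X_0^Y$ be the birational transform of $X_0$.

No $\pi$-exceptional divisor has a center that contains $X_0$. By (\ref{lt.pf}.1), they all have positive log discrepancy with respect to $(X,T)$. Also, every lc center of $(Y,T^Y)$ maps onto an lc center of $(X,T)$, so it contains $X_0^Y$.

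Now apply (\ref{mmp.prop}) with $\delta=0$, and call the result $X^{\rm p}$. The pair $(X^{\rm p},T)$ is lc. By (\ref{adj.lem}.1), $X^{\rm p}\to S$ is flat and $X^{\rm p}_0$ is reduced. In particular, every component of $X^{\rm p}_0$ is an lc center of codimension $d$. The only such center on $Y$ is $X_0^Y$. So, by (\ref{mmp.prop}.3), $X^{\rm p}_0$ is irreducible and $X\map X^{\rm p}$ is fiberwise bimeromorphic.

By (\ref{mmp.prop}.3) again, all lc centers of $(X^{\rm p},T)$ contain $X^{\rm p}_0$. Thus $X^{\rm p}_0$ is log terminal by (\ref{adj.lem}.2). The other claims follow from (\ref{mmp.prop}.1). \qed
\end{say}

\section{Counterexamples}\label{sec.6}

The first example is a ramified cover of a special case of \cite[Exmp.27]{Kol22}.

\begin{say}[Proof of (\ref{nonnormal.thm})]\label{nonnormal.pf}
We start with $n=2$.

(\ref{nonnormal.pf}.1) Let $E_s$ be a non-isotrivial family of elliptic curves over $\dd$, and set $A_s:=E_s\times E_0\times E_0$. Let $\mathcal V\to\dd$ be a general very ample divisor in the family of the quotients $A_s/\pm 1$. It misses the singular points, so it is a smooth family of surfaces $V_s$. Let $H$ be a relatively ample divisor on it.

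Each $V_s$ has an \'etale double cover that is an ample divisor in $A_s$. So $V_s$ contains no rational curves. By the Lefschetz theorem, $H^1(V_s,\q)=0$ and $H^2(A_s,\q)$ is a Hodge substructure of $H^2(V_s,\q)$. The class of the diagonal in the first two factors of $A_0$ is of type $(1,1)$ on $A_s$ for only countably many $s$. Combining this class with $H$, we get a very ample divisor $N$ on $V_0$ whose class is not of type $(1,1)$ on very general $V_s$.

(\ref{nonnormal.pf}.2) For $m\gg 0$ choose a smooth, connected curve $Z\in|mH-N|$ on $V_0$. Let $Y\to\mathcal V$ be the blow-up of $Z$. Its central fiber is $V\cup E$, where $V\cong V_0$, the surface $E$ is ruled over $Z$, and $V\cap E=Z$.

Set $L:=mH-E$. Then $L|_V=N$, and $L$ has degree $1$ on the rulings of $E$. It is globally generated, as we see from the sequence
$$
0\to\o_{\mathcal V}(mH)\stackrel{t}{\longrightarrow} I_Z(mH)\to\o_{V_0}(N)\to 0 .
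$$
Let $Y'\to Y$ be the cyclic cover of degree $4$ branched along a general member of $|4L|$. Let $V',E',Z'$ be the preimages of $V,E,Z$. Then $Y'$ is smooth and $Y'_0=V'\cup E'$ is snc. The surface $E'$ is fibered in curves of genus $3$ over the non-rational curve $Z$, so it is not uniruled.

The conormal bundle of $V'$ is $\o_{V'}(Z')$, which is ample. By \cite{Gra62}, there is a contraction $\rho:Y'\to X$ of $V'$ to a point of a normal space. The resulting $g:X\to\dd$ is flat, proper and Moishezon, and it satisfies (1).

(\ref{nonnormal.pf}.3) We check that $X_0$ is normal. For $k\geq 0$ we have
$$
H^1\bigl(V',\o_{V'}(kZ')\bigr)=\textstyle\bigoplus_{j=0}^3H^1\bigl(V_0,\o_{V_0}(kZ-jN)\bigr)=0 .
$$
For $k=j=0$ this holds since $H^1(V_0,\q)=0$. In the other cases it follows from Kodaira's vanishing, since $m\gg 0$. By the theorem on formal functions, $R^1\rho_*\o_{Y'}=0$. Hence $\o_{X_0}=\rho_*\o_{Y'_0}$.

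The kernel of $\o_{Y'_0}\to\o_{E'}$ is $\o_{V'}(-Z')$, whose $H^0$ and $H^1$ vanish. Thus $\o_{X_0}=\rho_*\o_{E'}$, proving (2).

For $n>2$, replace $X$ by its product with an abelian variety of dimension $n-2$. In all cases we have a meromorphic map $X\map\mathcal V$ over $\dd$. It is holomorphic at the general point of $X_0$, and it maps $X_0$ onto $Z$.

(\ref{nonnormal.pf}.4) Assume that $X^{\rm p}$ is as in (3), but $X^{\rm p}_0$ is smooth in codimension $1$. Let $W\subset X^{\rm p}$ be the intersection of $n-1$ general hyperplane sections. Then $W_0$ is a smooth, connected curve in the smooth locus of $X^{\rm p}_0$. So $W\to\dd$ is a smooth family of curves.

We get a meromorphic map $h:W\map\mathcal V$ over $\dd$ that sends $W_0$ onto $Z$. Its indeterminacies are resolved by blowing up points. The $V_s$ contain no rational curves, so $h$ is holomorphic. Thus the homology class $h_*[W_s]$ is locally constant. It is algebraic for every $s$, and it is a positive multiple of $[Z]$ for $s=0$. Therefore the class of $N=mH-Z$ stays of type $(1,1)$ on every $V_s$. This is a contradiction. \qed
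\end{say}

The second example uses Hironaka's method of blowing up in different orders; see \cite[App.B]{Har77}.

\begin{say}[Proof of (\ref{base.thm}.2)]\label{base.pf}
Let $V:=\p^1\times\p^1$, with coordinates $(x_0{:}x_1)$ and $(y_0{:}y_1)$. Let $S$ be a small bidisc with coordinates $s_1,s_2$. In $V\times S$ consider the smooth, connected surfaces
$$
\begin{array}{l}
B_1:=\bigl(s_1=x_0x_1y_0+s_2(x_0^2+x_1^2)y_1=0\bigr),\\[1ex]
B_2:=\bigl(s_2=x_0x_1y_1+s_1(x_0^2+x_1^2)y_0=0\bigr).
\end{array}
$$
Their scheme-theoretic intersection is the disjoint union of the curves $C:=(x_0=0)$ and $C':=(x_1=0)$ in the central fiber.

Over the complement of $C'$, blow up $B_1$ and then the birational transform of $B_2$. Over the complement of $C$, use the opposite order. The two constructions glue to a proper, bimeromorphic morphism $X\to V\times S$. In each case the second center maps isomorphically to its image, since $B_1\cap B_2$ is a Cartier divisor on both surfaces. So $X$ is smooth, and the fibers of $X\to V\times S$ have dimension $\leq 1$. It follows that $g:X\to S$ has $2$-dimensional fibers, hence it is flat.

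Near a general point of $C$ there are coordinates $(z,w,s_1,s_2)$ in which $B_i=(z=s_i=0)$ for $i=1,2$. The fiber of $X$ over such a point is a chain $\ell\cup m$ of two rational curves, where $m$ comes from the second blow-up. At the general points of $\ell$ and $m$, we get coordinates on $X$ by replacing $z$ with $z/s_1$ and $z/(s_1s_2)$, respectively. So $g$ is smooth there. The same holds over $C'$, and over the other components of the central fibers of $B_1$ and $B_2$. Thus $X_0$ is reduced, and so are the nearby fibers.

Let $e_i\in H_2(X,\z)$ be the class of the fiber over a general point of $B_i$. Over $C$ we have $e_1=[\ell]+[m]$ and $[m]=e_2$. Over $C'$ we get in the same way a curve $\ell'$ with $e_2=[\ell']+e_1$. Hence
$$
[\ell]+[\ell']=0 .
\eqno{(\ref{base.pf}.1)}
$$

The curves $\ell$ and $\ell'$ sweep out two irreducible components of $X_0$. Assume that $X\map X^{\rm p}\subset\p^N\times S$ is fiberwise bimeromorphic. Since $X$ is smooth, this map is given by sections of a line bundle $L$ that generate $L$ wherever the map is holomorphic. The map is generically defined and nonconstant on general $\ell$ and $\ell'$. So $L\cdot\ell>0$ and $L\cdot\ell'>0$, contradicting (\ref{base.pf}.1). \qed
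\end{say}

\end{document}
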